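\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQl}{{\bf Q}_{\ell}}
\newcommand{\bQp}{{\bf Q}_p}
\newcommand{\Fpb}{\overline{\bf F}_p}
\newcommand{\Xb}{{\overline X}}
\newcommand{\Yb}{{\overline Y}}
\newcommand{\Fb}{{\overline F}}
\newcommand{\Tb}{{\overline T}{}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\pt}{{\rm pt}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\begin{document}
\title{On totally degenerate \'etale cohomology of algebraic varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
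Let $X$ be a smooth projective variety with strictly semi-stable reduction over a $p$-adic field. Under four hypotheses on the special fibre, Raskind and Xarles described the monodromy filtration on the cohomology of $X$ in terms of algebraic cycles. We show that if their cycle map is bijective in one degree $n\le\dim X$ for one prime $\ell\ne p$, then their description holds in that degree for every $\ell\neq p$ and for log-crystalline cohomology, the monodromy-weight conjecture included. No hypothesis is placed on the individual strata. For $\ell=p$ the description always holds over $B_{cris}^{\varphi=1}$, and we determine exactly when it holds over $\bQp$. An explicit surface shows that ordinarity, their fourth hypothesis, cannot simply be deleted.
\end{abstract}

{\bf AMS Subject Classification}: 14F20, 14F30 (primary) and 14C25, 14G20 (secondary)

\section*{Introduction}

Let $K$ be a $p$-adic field and $E=K^*/q^{\bZ}$ a Tate curve. For each prime $\ell$, equal to $p$ or not, uniformization gives an exact sequence
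$$0\to\bQl\to H^1(\overline E,\bQl)\to\bQl(-1)\to0 .$$
The two ends have rational structures that do not depend on $\ell$. In terms of these the monodromy operator is the valuation of $q$, which is invertible because it is positive.

Raskind and Xarles [RX] extended this picture to a variety $X$ with a strictly semi-stable model. Let $Y$ be the special fibre, and call the intersections $Y_I$ of its components the {\it strata}. Their hypotheses ([RX], Definition 1) are:
\begin{itemize}
\item[a)] the Chow groups of every $\Yb_I$ are finitely generated and satisfy the Hodge index theorem;
\item[b)] for every $\ell\ne p$, the cycle map identifies them with the $\bZ_\ell$-cohomology of $\Yb_I$, modulo torsion;
\item[c)] the same holds for integral crystalline cohomology;
\item[d)] $Y$ is ordinary.
\end{itemize}
From the Chow groups of the strata they form complexes, with cohomology groups $T^i_j$. They prove that for all $\ell$ the group $H^n(\Xb,\bQl)$ has a monodromy filtration whose graded quotients are the $T^i_j\otimes\bQl(-j)$ with $i+2j=n$.

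In this paper we examine how much of a)--d) is needed. In \S 2 we replace a), b) and c) by a condition on one group $H^n(\Xb,\bQl)$, for one prime $\ell\ne p$. This condition is necessary for the conclusion of [RX]. It holds, for instance, if the $\bQl$-cohomology of the strata is spanned by algebraic cycles. Our main result (Theorem 4 of \S 6) says that under this condition:
\begin{itemize}
\item[1.] The description of [RX], including the equality of the weight and monodromy filtrations, holds in degree $n$ for every $\ell\ne p$ and for log-crystalline cohomology.
\item[2.] It holds for $p$-adic \'etale cohomology after extending scalars to $B_{cris}^{\varphi=1}$. It holds over $\bQp$ if and only if the Hodge numbers of $X$ are the dimensions of the graded quotients.
\end{itemize}
One might hope that the integral condition c) forces this equality of Hodge numbers, so that d) could be dropped too. We disprove this in Theorem 3. For $p=2$ and $p=3$ the elliptic surface
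$$y^2=x^3+t(1-t^7)(1+t^7)^3$$
acquires a smooth projective model satisfying a), b) and c), but its $p$-adic cohomology is not a successive extension of Tate twists.

It has long been known that Hodge index theorems on the strata imply the monodromy-weight conjecture ([GN], [BGS], [Sa]). Ito obtained the required positivity for certain threefolds [It1] and for Drinfeld modular varieties [It2] (see also [dS]). Nakkajima [Nk2] treats log special fibres that lift to characteristic zero. Complete intersections in toric varieties are handled by a different method in [Sch] and [BKV]. The Hodge index theorem is now available for abelian varieties ([O], [Mi2]), but Larson and Partida [LP] record it as open even when the cohomology is spanned by cycles. So these results do not remove a) from [RX].

Our substitute for a) is Proposition 2 of \S 3, a form of ([RX], Proposition 1) that is valid for arbitrary strata. Its proof borrows three ideas. Applying the hard Lefschetz theorem to a projective bundle in order to constrain Chern classes is due to Bloch and Gieseker [BG]. Permanents arise as they do classically, as mixed volumes of boxes. Enlarging the algebraic classes so as to make them stable under the Lefschetz decomposition is Andr\'e's idea [An]. The criterion in \S 5 rests on Tsuji's comparison theorem and on a standard weak admissibility argument (compare [P]).

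We do not prove the monodromy-weight conjecture in general. Like [RX], we assume that a semi-stable model exists. Our hypothesis concerns algebraic cycles, and we have not been able to replace it by one on Frobenius eigenvalues alone (see Remark 1).

\section{Notation and preliminaries}

Throughout, $K$ is a complete discretely valued field of characteristic zero, with valuation ring $R$, perfect residue field $F$ of characteristic $p>0$, and absolute Galois group $G$. The fraction fields of $W(F)$ and $W=W(\Fb)$ are $K_0$ and $L$. A bar over a variety denotes extension to an algebraic closure.

We fix a smooth, projective, geometrically connected $K$-variety $X$ of dimension $d$. We also fix a proper strictly semi-stable model $\cX$ whose special fibre $Y=\bigcup Y_i$ is projective. Put $Y_I=\bigcap_{i\in I}Y_i$ and $Y^{(m)}=\bigsqcup_{|I|=m}Y_I$. As $\cX$ is regular, an ample line bundle on $X$ extends to it. Let $\lambda$ be the class of such an extension.

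For $Z$ smooth and projective over $\Fb$, let $A^i(Z)$ be $CH^i(Z)\otimes\bQ$ modulo the cycles whose classes vanish in rational crystalline cohomology and in $\bQl$-cohomology for all $\ell\neq p$. Under b), this is just $CH^i\otimes\bQ$ for the strata. An {\it algebraic class} is a $\bQ$-linear combination of classes of subvarieties.

We use the weak and hard Lefschetz theorems [De] and two results of Katz and Messing [KM]. The $\ell$-adic and crystalline Betti numbers of $Z$ all agree, and over $\Fpb$ the K\"unneth components of the diagonal are algebraic.

\section{Chow complexes and totally degenerate cohomology}

We recall the construction of ([RX], \S 3), with rational coefficients. Put
$$C^i_j=\bigoplus_{k\ge\max\{0,i\}}A^{i+j-k}(\Yb^{(2k-i+1)}).$$
A signed sum of restriction and Gysin maps is a differential $\partial:C^i_j\to C^{i+1}_j$. The identity on common summands is a map $N:C^i_j\to C^{i+2}_{j-1}$. Intersection numbers give pairings $C^i_j\times C^{-i}_{d-j}\to\bQ$. The operators $\partial$, $N$ and $\lambda$ commute and are self-adjoint up to sign.

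Let $T^i_j$ be the cohomology of $\partial$, and call $i+2j$ its {\it degree}. An element of $T^i_j$ is {\it numerically trivial} if it is orthogonal to $T^{-i}_{d-j}$. Let $\Tb^i_j$ be the quotient by such elements. The operators $N$ and $\lambda$ and the group ${\rm Gal}(\Fb/F)$ act on the $\Tb^i_j$.

With $\ell$-adic cohomology in place of $A^*$, odd degrees included, the same formulas give the $E_1$-term of the weight spectral sequence [RZ]. This degenerates at $E_2$ [Na]. So $H^n(\Xb,\bQl)$ has an increasing $G$-stable filtration $M_\bullet$ with
$$\Gr^M_{-i}H^n(\Xb,\bQl)=E_2^{i,n-i},$$
and the monodromy operator induces $N$ on the graded quotients. The same holds for the log-crystalline cohomology $H^n(\Yb^\times/W^\times)\otimes L$ ([Mok], [Nk1]), which has dimension $b_n(X)$ by [HK]. The monodromy-weight conjecture asserts that $M_\bullet$ is the monodromy filtration, that is, that $N^i:\Gr^M_i\to\Gr^M_{-i}(-i)$ is bijective for all $i\geq0$.

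We need two more properties. First, the pairing on $E_1$ is perfect, and hence so is the induced pairing on $E_2$. Second, for $\ell\ne p$ and $n\le d$ the map
\begin{equation}\label{HL}
\lambda^{d-n}:\Gr^M_{-i}H^n(\Xb,\bQl)\to\Gr^M_{-i}H^{2d-n}(\Xb,\bQl)(d-n)
\end{equation}
is bijective. Indeed, hard Lefschetz holds on $X$, and $\lambda$ is strictly compatible with $M_\bullet$ because $E_1^{i,w}$ is pure of weight $w$. (Weights are available for any $F$: the spectral sequence depends only on the log scheme $Y$ [Na], which descends with $\lambda$ to a finitely generated field.)

Cycle classes define maps
$$c_\ell:T^i_j\to\Gr^M_{-i}H^{i+2j}(\Xb,\bQl)(j)$$
and their crystalline analogues. They respect $N$, $\lambda$, the pairings and the Galois action.

\begin{definition}
Let $n\le d$. We say that $H^n(X)$ is {\rm spanned by cycles} if, for some $\ell\ne p$, the images of the maps $c_\ell$ span $\Gr^MH^n(\Xb,\bQl)$, ignoring twists. We say that it is {\rm totally degenerate} if moreover, for this $\ell$, the map $c_\ell$ is injective on the $T^i_j$ of degree $n$ with $i>0$.
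\end{definition}

Both conditions hold if $T^i_j\otimes\bQl(-j)$ gives the graded quotients in degree $n$, as in the conclusion of [RX].

\begin{lemma}
Let $n\le d$. Suppose that for one $\ell\ne p$ the group $H^a(\Yb_I,\bQl)$ is spanned by algebraic classes (so is zero for odd $a$) whenever $n\le a+|I|\le n+2$. Then $H^n(X)$ is totally degenerate, and $T^i_j=\Tb^i_j$ in degree $n$.
\end{lemma}

{\bf Proof}: These are the groups occurring in $E_1$ in total degrees $n-1$, $n$ and $n+1$. Their Poincar\'e duals are also spanned by algebraic classes. This follows from hard Lefschetz if $a\le\dim Y_I$; otherwise $n=d$ and the dual group is on the list.

For even $a$, the intersection pairing on $A^{a/2}(\Yb_I)$ therefore has rank $b_a(\Yb_I)$. This number is the same in all our cohomology theories, so a numerically trivial cycle vanishes in all of them. Thus $A^{a/2}(\Yb_I)\otimes\bQl\cong H^a(\Yb_I,\bQl)$, and $c_\ell\otimes\bQl$ is an isomorphism onto $\Gr^MH^n$. The last assertion follows from (\ref{HL}) and the perfect pairing on $E_2$.

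\begin{remark}
{\rm (i) The injectivity in Definition 1 is automatic if the intersection pairings on the $A^*(\Yb_I)$ are nondegenerate, as the standard conjectures predict. For then $E_1$ is the direct sum of $C\otimes\bQl$ and its orthogonal complement.

(ii) Let $F$ have $q$ elements. Assume the Tate conjecture in the form that $A^j(\Yb_I)\otimes\bQl$ is the part of $H^{2j}(\Yb_I,\bQl(j))$ on which the Frobenius eigenvalues are roots of unity. Then $H^n(X)$ is totally degenerate exactly when its Frobenius eigenvalues are roots of unity times integral powers of $q$.}
\end{remark}

\section{The monodromy operator on the Chow complexes}

Our aim in this section is Proposition 2. Until its proof, varieties are smooth, projective and connected over $\Fpb$. Fix $\ell\ne p$ and write $\cH^i(Z)=H^{2i}(Z,\overline{\bQ}_\ell(i))$.

\begin{lemma}
Let $\dim Z=2a+s$ with $s\ge1$, let $D,D'$ be ample classes, and let $0\ne u\in\cH^a(Z)$. Suppose that $u$ is killed by all monomials of degree $s+1$ in $D,D'$, and that $uD^{s-1}D'=\tau uD^s$. Then $\bQ(\tau)$ is not an imaginary quadratic field.
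\end{lemma}

{\bf Proof}: On a variety of dimension $z$, any product of $m$ ample classes is injective on $H^{z-m}$. To see this, cut by smooth divisors in multiples of $m-1$ of them. Up to a scalar, the product is a restriction map, followed by a hard Lefschetz isomorphism, followed by a Gysin map. The first and last are bijective by weak Lefschetz and its dual.

Let $Z'\subset Z$ be a smooth intersection of $s-1$ divisors in a multiple of $D$, and put $v=u|_{Z'}$. Restriction is bijective on $\cH^a$, and the Gysin map is injective on $\cH^i(Z')$ for $i>a$. Hence
$$v\ne0,\qquad vD'=\tau vD,\qquad vD^2=vDD'=vD'^2=0.$$
Let $\alpha_{jk},\beta_{jk}$ be positive rational numbers, for $1\le j,k\le m$. The classes $D_k=\sum_j{\rm pr}_j^*(\alpha_{jk}D+\beta_{jk}D')$ are ample on $Z'^m$, and
$$v^{\otimes m}D_1\cdots D_m={\rm per}(\alpha_{jk}+\beta_{jk}\tau)\,(vD)^{\otimes m},$$
where per denotes the permanent. Since $\dim Z'^m=2am+m$, the first paragraph shows that this permanent is never zero.

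Suppose that $\bQ(\tau)$ is imaginary quadratic, and embed it in ${\bf C}$ with ${\rm Im}\,\tau>0$. The numbers $\alpha+\beta\tau$ with $\alpha,\beta\in\bQ_{>0}$ are the points of $\bQ(\tau)$ in the open sector $U=\{0<\arg<\arg\tau\}$. They are dense in $U$.

Choose $m\ge2$ with $\omega=e^{\pi i/m}\in U$. Consider the matrix with $1$ on the diagonal, $\omega$ in the positions $(j,j+1)$ for $j\in\bZ/m$, and $0$ elsewhere. Its permanent is $1+\omega^m=0$. As a function of the $(1,2)$ entry, the permanent is affine with slope $\omega^{m-1}\ne0$. Move all the other entries slightly, into $U\cap\bQ(\tau)$, and solve for the $(1,2)$ entry that makes the permanent vanish. This entry lies in $\bQ(\tau)$ and is close to $\omega$, so it lies in $U$. This is a contradiction.

Let $(Z,\xi)$ be a {\it polarized} variety of dimension $z$, so that $\xi$ is the class of an ample line bundle. Products are polarized by the sum of the classes. Let $\Lambda$ be the lowering operator of the associated ${\mathfrak{sl}}_2$-triple, and put $*=e^\xi e^{-\Lambda}e^\xi$. If $x\in\cH^a(Z)$ is primitive and $s=z-2a$, then
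$$*(\xi^rx/r!)=(-1)^r\xi^{s-r}x/(s-r)!.$$
Define $\langle x,y\rangle=(-1)^i\int x\cdot*y$ on $\cH^i(Z)$, and declare different degrees orthogonal. This form is symmetric, nondegenerate and multiplicative for exterior products. The Lefschetz decomposition is orthogonal, and for $x$ primitive as above,
\begin{equation}\label{norm}
\langle\xi^rx,\xi^rx\rangle=\frac{r!}{(s-r)!}\,(-1)^a\int x^2\xi^s .
\end{equation}
On $\bP^1\times\bP^1$ polarized by $\cO(1,1)$, let $\delta$ be the difference of the two rulings. Then $\xi\delta=0$ and $\langle\delta,\delta\rangle=2$.

\begin{lemma}
Let $\gamma\in\cH^{z-a}(Z)$ be an algebraic class with $a\ge1$ and $\xi\gamma=0$. Then $\langle\gamma,\gamma\rangle$ is not a negative rational number.
\end{lemma}

{\bf Proof}: Suppose that it is. By hard Lefschetz, $\gamma=\xi^{z-2a}x$ with $x\in\cH^a(Z)$ primitive. By (\ref{norm}), $c=(-1)^a\int x\gamma$ is a negative rational number.

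Let $h$ be the polarization of $Z_1=Z\times(\bP^1\times\bP^1)^a$. Put
$$y=\delta^{\otimes a},\qquad g=\gamma\otimes y,\qquad e=\gamma\otimes\pt,\qquad e'=\pt\otimes y .$$
Then $g$ is algebraic of codimension $z$, we have $hg=0$, and both $h$ and $g$ kill $e$ and $e'$. There are positive integers $\alpha,\beta$ with
$$h^z(x\otimes1)=\alpha e,\quad h^z(1\otimes y)=\beta e',\quad
g(x\otimes1)=(-1)^ace',\quad g(1\otimes y)=(-2)^ae.$$
Choose $\mu\in\overline{\bQ}_\ell$ with $\mu^2=2^ac/(\alpha\beta)<0$, and set
$$u=x\otimes1+(-2)^{-a}\alpha\mu\,(1\otimes y).$$
Then $u\neq0$, $gu=\mu h^zu$, and $h^{z+1}u=g^2u=0$.

We next construct a vector bundle. The Chern character maps $K_0(Z_1)\otimes\bQ$ onto the rational Chow ring, so ${\rm ch}(E_1)-{\rm ch}(E_2)=mg$ for some vector bundles $E_1,E_2$ and some integer $m\ne0$. Choose a surjection $\cO(-kh)^r\to E_2$, with kernel $E_3$, and put $E=(E_1\oplus E_3)(kh)$. Since $hg=0$, we have ${\rm ch}(E)=r+mg$ in cohomology. The Chern classes of $E$ are thus polynomials in $g$, and $c_z(E)$ is a nonzero multiple of $g$.

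Let $\zeta$ be the relatively ample tautological class on $\bP(E)$. Modulo multiples of $g^2$ we have $\zeta^r=\rho g\zeta^{r-z}$, with $\rho\in\bQ^*$. Therefore
$$u\zeta^r=\rho\mu\,uh^z\zeta^{r-z},\qquad uh\zeta^r=0.$$
Put $s=r+z-1$, so that $\dim\bP(E)=2a+s$, and put $w=uh^z\zeta^{r-1}$. These relations and $uh^{z+1}=0$ show that all monomials of degree $s+1$ in $h,\zeta$ kill $u$. So do those of degree $s$, except for $h^z\zeta^{r-1}$ and $\zeta^s$, and $u\zeta^s=\rho\mu w$.

For a large integer $t$, the classes $D=\zeta+th$ and $D'=D+h$ are ample. We find
$$uD^s=\Big(\binom szt^z+\rho\mu\Big)w,\qquad
uD^{s-1}D'=uD^s+\binom{s-1}{z-1}t^{z-1}w .$$
So $uD^{s-1}D'=\tau uD^s$ with $\bQ(\tau)=\bQ(\mu)$, contradicting Lemma 2.

We do not assume that the Lefschetz components of an algebraic class are algebraic, so we need a larger supply of classes. Call a homogeneous algebraic class $\eta$ on a polarized variety a {\it unit} if $\xi\eta=0$ and $\langle\eta,\eta\rangle\in\bQ_{>0}$. The class $\delta$ and the class of a point are units, and an exterior product of units is a unit.

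Call $x\in\cH^*(Z)$ {\it admissible} if $x\otimes\eta$ is algebraic for some unit $\eta$. Algebraic classes are admissible. Admissibility is preserved by rational linear combinations, passage to homogeneous components, exterior products, pull-backs and push-forwards. It is therefore preserved by cup products and by admissible correspondences.

\begin{lemma}
If $\sum\xi^rx_r$ is the Lefschetz decomposition of an admissible class, then each $x_r$ is admissible. In particular, $*$ is a bijection on admissible classes.
\end{lemma}

{\bf Proof}: Let $E=\bigoplus_{2j\le z}\cH^{z-j}(Z)$. Choose an orthonormal basis $e_1,\dots,e_b$ of $E$ adapted to the grading and the Lefschetz decomposition. Let $e_r^\vee=\pm*e_r$ be the Poincar\'e dual basis. If $e_r\in\cH^{z-j}$, then $\xi^{z-2j}e_r^\vee=c_re_r$ with $c_r\in\bQ^*$. The class $\pi=\sum e_r^\vee\otimes e_r$ is a sum of K\"unneth components of the diagonal. So it is algebraic, and so is $q=\sum c_re_r\otimes e_r$. Put
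$$\epsilon=\sum_{\sigma}{\rm sgn}(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(b)},\qquad
\eta=c_1\cdots c_b\;\epsilon\otimes\epsilon .$$
Apply $\sum{\rm sgn}(\sigma)\sigma$ to the $b$ first factors of $q^{\otimes b}$, and also to the $b$ second factors. The result is $b!\,\eta$, so $\eta$ is algebraic. Moreover $\xi\epsilon={\rm tr}(\xi|E)\,\epsilon=0$ and $\langle\eta,\eta\rangle=(b!\,c_1\cdots c_b)^2$. Thus $\eta$ is a unit.

Repeat this computation with one copy of $q$ replaced by $\pi\otimes\pi$, leaving the factors $e_r^\vee$ untouched. The result is
$$(b-1)!\;\theta\otimes\eta,\qquad\mbox{where }\theta=\sum c_r^{-1}e_r^\vee\otimes e_r^\vee .$$
So $\theta$ is admissible. As a correspondence, it inverts each $\xi^{z-2j}:\cH^j\to\cH^{z-j}$.

Using $\theta$, we reduce to an admissible $x\in\cH^i(Z)$ with $2i\le z$. Then $x'=\theta(\xi^{z-2i+1}x)\in\cH^{i-1}(Z)$ is admissible and $x-\xi x'$ is primitive. We conclude by induction on $i$.

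The admissible classes on a point form a subring $Q$ of $\overline{\bQ}_\ell$ containing $\bQ$. Let $P$ be the set of finite sums of numbers $\langle x,x\rangle$, with $x$ admissible on some polarized variety. By Lemma 4, $P\subset Q$. The set $P$ contains the squares of $Q$ and is closed under sums and products.

\begin{lemma}
We have $-1\notin P$.
\end{lemma}

{\bf Proof}: Suppose that $-1\in P$. By Lemma 4 and (\ref{norm}), we can write
$$-1=\sum_r m_r\langle\gamma_r,\gamma_r\rangle,$$
where $m_r\in\bQ_{>0}$ and $\gamma_r$ is a homogeneous admissible class on $(Z_r,\xi_r)$ killed by $\xi_r$. Multiplying $\gamma_r$ by a unit only changes $m_r$. So we may assume that the $\gamma_r$ are algebraic. Using copies of $\delta$, we may also assume that they are classes of cycles of one dimension $a\ge1$.

Let $\nu_r=\langle\pt,\pt\rangle$ on $Z_r$, and choose positive integers $n_r$ proportional to the $m_r\nu_r$. For each factor of $\prod Z_r^{n_r}$, take the exterior product of $\gamma_r$ on that factor with the point class on all the others. Let $\gamma$ be the sum of these mutually orthogonal classes. It is killed by the polarization, and
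$$\langle\gamma,\gamma\rangle=\Big(\prod\nu_r^{n_r}\Big)\sum n_r\nu_r^{-1}\langle\gamma_r,\gamma_r\rangle\in\bQ_{<0}.$$
This contradicts Lemma 3.

\begin{proposition}
There are a real closed field $\kappa$ and, for each $Z$, a finite-dimensional graded $\kappa$-algebra $B^*(Z)$ with a perfect pairing, pull-backs and Gysin maps, such that:
\begin{itemize}
\item[(i)] $B^*(Z)$ is spanned by the image of a ring homomorphism from the admissible classes, which respects pull-backs, Gysin maps and rational intersection numbers;
\item[(ii)] for every ample $\xi$, the hard Lefschetz theorem holds in $B^*(Z)$, and $(-1)^i\int x^2\xi^{z-2i}>0$ for all nonzero primitive $x\in B^i(Z)$.
\end{itemize}
\end{proposition}

{\bf Proof}: By Lemma 5, $P$ is a proper cone in $Q$, so it is contained in a prime cone ([BCR], \S 4.3). That is, there is a homomorphism $\chi$ from $Q$ to a real closed field $\kappa$ with $\chi(P)\ge0$. Let ${\cal M}^i(Z)$ be the $Q$-module of admissible classes in $\cH^i(Z)$. Let $B^i(Z)$ be the quotient of ${\cal M}^i(Z)\otimes_Q\kappa$ by the kernel of its intersection pairing with ${\cal M}^{z-i}(Z)\otimes_Q\kappa$. Products, pull-backs and Gysin maps descend by the projection formula. This gives (i).

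By Lemma 4, this kernel is also the kernel of $\langle\ ,\ \rangle$. The Gram matrix of finitely many admissible classes is, after applying $\chi$, nonnegative on vectors with entries in $\chi(Q)$. Diagonalizing it over the fraction field of $\chi(Q)$ shows that it is positive semidefinite over $\kappa$. Its rank is at most $b_{2i}(Z)$, since all larger minors vanish in $Q$. Thus $B^i(Z)$ is finite-dimensional and positive definite. The Lefschetz decomposition of ${\cal M}^*(Z)$ is orthogonal, so it descends to $B^*(Z)$, and (ii) follows from (\ref{norm}).

We return to the model $\cX$ of \S 1, with no hypothesis on its strata.

\begin{proposition}
For all $i\ge0$ and all $j$, every element of the kernel of $N^i:T^{-i}_{j+i}\to T^i_j$ is numerically trivial.
\end{proposition}

{\bf Proof}: Let $x,y,w$ be cochains with $\partial x=\partial y=0$ and $N^ix=\partial w$, where $x$ and $y$ have complementary bidegrees. We must show that the rational number $(x,y)$ is zero.

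Spread out the strata, their inclusions, an ample class on $Y$ and these finitely many cycles over a finitely generated ${\bf F}_p$-algebra, and specialize to an $\Fpb$-point. By smooth and proper base change this does not alter the $\ell$-adic complex $E_1$, its operators or its pairing. The classes $x,y,w$ remain algebraic.

Form the Chow complexes of the specialized strata with $B^*$ in place of $A^*$, summing over connected components. All the identities among $\partial$, $N$, the ample class and the pairing pass from $E_1$ to these complexes. So do the relations among $x,y,w$.

We now use the theorem on polarized bigraded Lefschetz modules ([GN], \S 4; for this form of it see [BGS], Theorem 2, and [RX], Proposition 1). It says that if such complexes are formed from finite-dimensional real vector spaces satisfying (ii) of Proposition 1 on each stratum, then $N^i$ is bijective from the cohomology in bidegree $(-i,j+i)$ to that in bidegree $(i,j)$. For fixed dimensions this is a first-order statement of linear algebra, so it holds over $\kappa$ by Tarski's principle.

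Hence $x$ is a coboundary in the new complex, and $(x,y)=0$ in $\kappa$. As $\bQ\subset\kappa$, the proposition follows.

\section{The monodromy filtration for $\ell\ne p$ and on log-crystalline cohomology}

\begin{theorem}
Suppose that $H^n(X)$ is spanned by cycles, and let $m=n$ or $2d-n$. Then for $i+2j=m$ and every $\ell\ne p$, the cycle maps induce isomorphisms
$$\Tb^i_j\otimes\bQl(-j)\cong\Gr^M_{-i}H^m(\Xb,\bQl),$$
$$\Tb^i_j\otimes L(-j)\cong\Gr^M_{-i}H^m(\Yb^\times/W^\times)\otimes L .$$
They respect $N$, the Galois action and, in the second case, Frobenius. All remaining graded quotients vanish. If $H^n(X)$ is totally degenerate, then $M_\bullet$ is the monodromy filtration on each of these groups.
\end{theorem}

{\bf Proof}: Let $\ell_0$ be the prime in Definition 1, and let $b=b_n(X)$. By (\ref{HL}), cycles span the $\ell_0$-adic $E_2$-term in degree $2d-n$ as well as in degree $n$. The pairing on $E_2$ is perfect, so the $\bQ$-valued pairing between the $T^i_j$ of these two degrees has rank $b$.

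Choose homogeneous $x_1,\dots,x_b$ of degree $n$ and $y_1,\dots,y_b$ of degree $2d-n$ with $\det(x_r,y_s)\ne0$. In each of our cohomology theories, $E_2$ has dimension $b$ in both degrees. So the $x_r$ and the $y_s$ map to bases, and numerically trivial elements map to zero. This gives the isomorphisms and the vanishing.

Now let $H^n(X)$ be totally degenerate, and let $i>0$ and $i+2j=n$. Suppose that $x\in T^{-i}_{j+i}$ and that $N^ix$ is numerically trivial. Then $c_{\ell_0}(N^ix)=0$, so $N^ix=0$ by Definition 1. By Proposition 2, $x$ is numerically trivial. Thus
$$N^i:\Tb^{-i}_{j+i}\to\Tb^i_j$$
is injective. Its source is dual to $\Tb^i_{d-j-i}$, which is isomorphic to its target by (\ref{HL}). So it is bijective. Since $\lambda$ commutes with $N$, the same holds in degree $2d-n$.

\begin{remark}
{\rm The argument also applies to a part of the cohomology of an arbitrary $X$ as in \S 1. Let $S$ be a finite-dimensional graded $N$-stable subspace of $\bigoplus_{i+2j=n}T^i_j$ on which $(x,\lambda^{d-n}y)$ is nondegenerate. Then $S\otimes\bQl$ embeds in $\Gr^MH^n(\Xb,\bQl)$ for all $\ell\ne p$, and $N^i:S^{-i}_{j+i}\to S^i_j$ is bijective.}
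\end{remark}

\section{The monodromy filtration on $p$-adic \'etale cohomology}

Suppose that $H^n(X)$ is spanned by cycles, and let $m=n$ or $2d-n$. Put $V=H^m(\Xb,\bQp)$ and $B_e=B_{cris}^{\varphi=1}$, and set
$$h_j=\dim_KH^{m-j}(X,\Omega^j_X),\qquad t_j=\dim_{\bQ}\Tb^{m-2j}_j .$$
By Tsuji's theorem [Tsu], $V$ is semi-stable and $D=D_{st}(V)$ is the log-crystalline cohomology of $Y$ over $K_0$, with the Hodge filtration of $X$.

\begin{theorem}
The module $B_e\otimes V$ has a $G$-stable filtration whose graded quotients are the $\Tb^{m-2j}_j\otimes B_e(-j)$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $V$ has a $G$-stable filtration $M_\bullet$, taken by $D_{st}$ to $M_\bullet D$, whose graded quotients are the $\Tb^{m-2j}_j\otimes\bQp(-j)$;
\item[(ii)] on an open subgroup of the inertia group, $V$ is a successive extension of Tate twists;
\item[(iii)] $h_j=t_j$ for all $j$.
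\end{itemize}
These conditions hold if $Y$ is ordinary.
\end{theorem}

{\bf Proof}: Let $D_j=M_{2j-m}D$, a $(\varphi,N)$-submodule of $D$. By Theorem 1,
$$(D_j/D_{j-1})\otimes_{K_0}L\cong\Tb^{m-2j}_j\otimes L,$$
with $N=0$ and with $\varphi$ equal to $p^j$ times the Frobenius of $L$. The functor $(B_{st}\otimes-)^{N=0,\varphi=1}$ is exact on $(\varphi,N)$-modules ([CF], \S 5.1). It takes $D$ to $B_e\otimes V$, and $D_j/D_{j-1}$ to
$$\Tb^{m-2j}_j\otimes B_{cris}^{\varphi=p^{-j}}=\Tb^{m-2j}_j\otimes B_e(-j).$$
This proves the first assertion.

Clearly (i) implies (ii). Assume (ii). The slopes and Hodge numbers of $D$ are unchanged on passing to a finite extension of the completed maximal unramified extension of $K$. Each subquotient $\bQp(-j)$ contributes one slope and one Hodge jump, both equal to $j$. Since the slope $j$ has multiplicity $t_j$, we get (iii).

Assume (iii). The jumps of the Hodge filtration on $D_j$ form a sub-multiset of those on $D$. Their sum $t_H(D_j)$ is therefore at least the sum of the $\dim D_j$ smallest jumps on $D$, which is $\sum_{k\le j}kt_k=t_N(D_j)$. Weak admissibility of $D$ gives the opposite inequality. So $D_j$ is weakly admissible and carries exactly the jumps that are at most $j$. It corresponds to a subrepresentation of $V$ [CF]. The quotient $D_j/D_{j-1}$ has the single jump $j$, so it is $D_{cris}(\Tb^{m-2j}_j\otimes\bQp(-j))$. This gives (i).

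Finally, Hyodo's theorem ([H]; [RX], Theorem 1) says that if $Y$ is ordinary, then $V$ has a filtration on whose graded quotients inertia acts by powers of the cyclotomic character. This gives (ii).

\section{The role of ordinarity}

A lifting of a K3 surface of Picard number $22$ satisfies the hypothesis of Lemma 1 and violates condition (iii) of Theorem 2. It also violates c), because the discriminant of the N\'eron-Severi lattice is divisible by $p$. To test the theorem of [RX] itself we need a unimodular lattice.

\begin{theorem}
Let $p=2$ or $3$. Over a finite extension $K$ of $\bQp$, the minimal elliptic surface
$$X:\quad y^2=x^3+t(1-t^7)(1+t^7)^3$$
has a smooth projective model whose special fibre satisfies conditions a), b) and c). However, $H^2(\Xb,\bQp)$ is not a successive extension of Tate twists on any open subgroup of $G$.
\end{theorem}

{\bf Proof}: We begin with a rational surface. Let $\cW_0\to\bP^1_R$ be the projective Weierstrass model $y^2=x^3+f_0(u)$, where $f_0=u(1-u)(1+u)^3$ is viewed as a section of $\cO(6)$. With $v=1+u$ we have
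$$f_0=-2v^3+3v^4-v^5,\qquad f_0'\equiv v^4\pmod 6 ,$$
and $f_0$ has a simple zero at infinity in both fibres. So $\cW_0$ is smooth over $R$ away from the section $x=y=v=0$. The special fibre has the equation
$$(y+v^2)^2=x^3+v^5\quad(p=2),\qquad y^2=(x+v)^3-v^5\quad(p=3).$$
Its singular point is thus a rational double point of type $E_8$ [A2].

By Artin's theorem [A1], a flat family of surfaces with rational double points over $R$ has a simultaneous minimal resolution, as an algebraic space, after a finite extension of $K$. Let $\cS\to\cW_0$ be such a resolution. The special fibre of $\cS$ has $H^2(\cO)=H^1(\bP^1,\cO(-1))=0$. So an ample line bundle on it lifts, and $\cS$ is a projective $R$-scheme.

Let $\cW$ be the Weierstrass model of $X$. Its coefficient is a section of $\cO(30)$ with simple zeros at $t=0$ and $t=\infty$, so $\cW$ is smooth over $R$ along these two fibres. On their complement $\cW^\circ$, the map
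$$(x,y,t)\mapsto(t^2x,\,t^3y,\,t^7)$$
is an \'etale morphism to $\cW_0$. Gluing $\cW^\circ\times_{\cW_0}\cS$ to the smooth locus of $\cW$ gives a smooth proper model $\cX\to\cW$.

The pull-back of an ample line bundle on $\cS$ extends to the regular scheme $\cX$. The extension is ample relative to $\cW$, since this holds over $\cW^\circ$ and $\cX\to\cW$ is an isomorphism over the smooth locus. So $\cX$ is projective.

Let $Y$ be its special fibre. For the structure map $\pi:\cW\to\bP^1_R$ we have $R^1\pi_*\cO=\cO(-5)$ and $\omega_{\cW/R}=\pi^*\cO(3)$. The singularities being rational double points, both $X$ and $Y$ have
$$h^1(\cO)=0,\qquad h^2(\cO)=4,\qquad c_1^2=0 .$$
Hence $b_1=b_3=0$, and Noether's formula gives $b_2=58$.

The surface $\Yb$ contains seven disjoint $E_8$-configurations, lying over $t^7=-1$. The zero section and a fibre span a unimodular lattice of rank two orthogonal to them. Together these curves span a unimodular lattice of rank $58$. An integral lattice cannot properly contain a unimodular lattice of the same rank. So, modulo torsion, these curves form a basis of $NS(\Yb)$, of $H^2(\Yb,\bZ_\ell(1))$ for every $\ell\ne p$, and of $H^2_{\rm crys}(\Yb/W)$. This proves b) and c).

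Since $h^1(\cO)=0$, the group $CH^1(\Yb)=NS(\Yb)$ is finitely generated. Zero-cycles of degree zero over $\Fpb$ are torsion, and torsion zero-cycles inject into the Albanese variety by Rojtman's theorem [Mi1]. So $CH^2(\Yb)=\bZ$. With the Hodge index theorem for surfaces, this proves a).

Finally, in degree two we have $t_1=58$ and $t_0=0$, whereas $h_0=4$. The last assertion follows from Theorem 2.

Lemma 1 and Theorems 1, 2 and 3 combine to give the result announced in the introduction.

\begin{theorem}
Let $X$ be as in \S 1 and let $n\le d$. Suppose that $H^n(X)$ is totally degenerate. This holds for every such $n$ if the $\bQl$-cohomology of the strata is spanned by algebraic classes for one $\ell\ne p$. Let $m=n$ or $2d-n$.

Then the $\Tb^i_j$ with $i+2j=m$ are finite-dimensional $\bQ$-vector spaces on which $G$ acts through a finite unramified quotient, and $N^i:\Tb^{-i}_{j+i}\to\Tb^i_j$ is bijective for $i\geq 0$. For every $\ell\ne p$, the nonzero graded quotients of the monodromy filtration are given by
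$$\Gr^M_{-i}H^m(\Xb,\bQl)\cong\Tb^i_j\otimes\bQl(-j),$$
and likewise for log-crystalline cohomology.

For $\ell=p$, a filtration with these graded quotients always exists after tensoring with $B_e$. It exists over $\bQp$ if and only if
$$\dim_KH^{i+j}(X,\Omega^j_X)=\dim_{\bQ}\Tb^i_j\qquad\mbox{whenever }i+2j=m.$$
This equality follows from ordinarity of $Y$, but it does not follow from conditions a), b) and c).
\end{theorem}

\bigskip
\centerline{\bf References}

\begin{itemize}
\item[{\bf [An]}] Y. Andr\'e, Pour une th\'eorie inconditionnelle des motifs, Publ. Math. I.H.E.S. 83 (1996) 5--49.
\item[{\bf [A1]}] M. Artin, Algebraic construction of Brieskorn's resolutions, J. Algebra 29 (1974) 330--348.
\item[{\bf [A2]}] M. Artin, Coverings of the rational double points in characteristic $p$, in {\it Complex Analysis and Algebraic Geometry}, Iwanami Shoten, 1977, 11--22.
\item[{\bf [BKV]}] F. Binda, H. Kato and A. Vezzani, On the $p$-adic weight-monodromy conjecture for complete intersections in toric varieties, arXiv:2207.00369.
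\item[{\bf [BG]}] S. Bloch and D. Gieseker, The positivity of the Chern classes of an ample vector bundle, Invent. Math. 12 (1971) 112--117.
\item[{\bf [BGS]}] S. Bloch, H. Gillet and C. Soul\'e, Algebraic cycles on degenerate fibers, in {\it Arithmetic Geometry (Cortona, 1994)}, 45--69.
\item[{\bf [BCR]}] J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\item[{\bf [CF]}] P. Colmez and J.-M. Fontaine, Construction des repr\'esentations $p$-adiques semi-stables, Invent. Math. 140 (2000) 1--43.
\item[{\bf [De]}] P. Deligne, La conjecture de Weil II, Publ. Math. I.H.E.S. 52 (1980) 137--252.
\item[{\bf [dS]}] E. de Shalit, The $p$-adic monodromy-weight conjecture for $p$-adically uniformized varieties, Compos. Math. 141 (2005) 101--120.
\item[{\bf [GN]}] F. Guill\'en and V. Navarro Aznar, Sur le th\'eor\`eme local des cycles invariants, Duke Math. J. 61 (1990) 133--155.
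\item[{\bf [H]}] O. Hyodo, A note on $p$-adic \'etale cohomology in the semi-stable reduction case, Invent. Math. 91 (1988) 543--557.
\item[{\bf [HK]}] O. Hyodo and K. Kato, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque 223 (1994) 221--268.
\item[{\bf [It1]}] T. Ito, Weight-monodromy conjecture for certain threefolds in mixed characteristic, Int. Math. Res. Not. (2004), no. 2, 69--87.
\item[{\bf [It2]}] T. Ito, Weight-monodromy conjecture for $p$-adically uniformized varieties, Invent. Math. 159 (2005) 607--656.
\item[{\bf [KM]}] N. Katz and W. Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, Invent. Math. 23 (1974) 73--77.
\item[{\bf [LP]}] M. Larson and E. Partida, Hodge theory for combinatorial projective bundles, arXiv:2604.21925.
\item[{\bf [Mi1]}] J. S. Milne, Zero cycles on algebraic varieties in nonzero characteristic: Rojtman's theorem, Compositio Math. 47 (1982) 271--287.
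\item[{\bf [Mi2]}] J. S. Milne, Polarizations and Grothendieck's standard conjectures, Ann. of Math. 155 (2002) 599--610.
\item[{\bf [Mok]}] A. Mokrane, La suite spectrale des poids en cohomologie de Hyodo-Kato, Duke Math. J. 72 (1993) 301--337.
\item[{\bf [Na]}] C. Nakayama, Degeneration of $\ell$-adic weight spectral sequences, Amer. J. Math. 122 (2000) 721--733.
\item[{\bf [Nk1]}] Y. Nakkajima, $p$-adic weight spectral sequences of log varieties, J. Math. Sci. Univ. Tokyo 12 (2005) 513--661.
\item[{\bf [Nk2]}] Y. Nakkajima, A wide class of new examples where the monodromy-weight conjecture holds, arXiv:2612.24613.
\item[{\bf [O]}] OpenAI, The rational Hodge conjecture for CM abelian varieties, preprint, 2026, github.com/openai/math.
\item[{\bf [P]}] B. Perrin-Riou, Repr\'esentations $p$-adiques ordinaires, Ast\'erisque 223 (1994) 185--208.
\item[{\bf [RZ]}] M. Rapoport and Th. Zink, \"Uber die lokale Zetafunktion von Shimuravariet\"aten, Invent. Math. 68 (1982) 21--101.
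\item[{\bf [RX]}] W. Raskind and X. Xarles, On the \'etale cohomology of algebraic varieties with totally degenerate reduction over $p$-adic fields, arXiv:math/0306123.
\item[{\bf [Sa]}] M. Saito, Monodromy filtration and positivity, arXiv:math/0006162.
\item[{\bf [Sch]}] P. Scholze, Perfectoid spaces, Publ. Math. I.H.E.S. 116 (2012) 245--313.
\item[{\bf [Tsu]}] T. Tsuji, $p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case, Invent. Math. 137 (1999) 233--411.
\end{itemize}

\end{document}
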